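\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Tr{\operatorname{Tr}}
\def\jx{\langle\xi\rangle}
\def\qed{\hfill$\square$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Spectral and small ball asymptotics for general self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We consider an arbitrary self-similar Gaussian process whose Lamperti transform has a positive continuous spectral density with a power tail. We obtain the two-term asymptotics of the eigenvalues of its covariance operator; the second term is given by the Szeg\H o integral of the density. The result extends to processes with variable coefficients that are only asymptotically self-similar at the origin. We also prove a strong Szeg\H o theorem for the Fredholm determinant, under a necessary and sufficient condition. It yields the exact $L_2$-small ball asymptotics with all constants explicit.
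\end{abstract}

\section{Introduction}

The $L_2$-small ball probabilities of a Gaussian process are governed by the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of its covariance operator. The main term of $\lambda_n$ is known in great generality \cite{BS,Wi} and determines the logarithmic small ball asymptotics. The exact asymptotics depends also on the second term, and its constant factor depends on the whole spectrum; see \cite{Li} and the survey \cite{NP}.

For covariances that are Green functions of ordinary differential operators there is a general theory \cite{NN}. Beyond this class the second term has been found process by process. Chigansky and Kleptsyna \cite{CK} treated the fractional Brownian motion (FBM) by reduction to a Riemann--Hilbert problem. Their method was applied to several related processes in \cite{CKM1,CKM2,CK2}, and Nazarov \cite{Naz} extended it to equations with general self-adjoint boundary conditions and a potential. See also \cite{Kw,Zh} for the fractional Laplacian on an interval. These works use the explicit kernel $|t-s|^{\alpha}$, and they leave the constant in the small ball asymptotics undetermined, cf.\ \cite[Sec.~2.1]{CK3}.
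\medskip

Here we show that both the second term and the constant are given by general formulae which require no explicit kernel. Let $X$ be a centered Gaussian process, self-similar with index $H>0$. Its {\it Lamperti transform} $Y(x)=e^{Hx}X(e^{-x})$ is stationary. We assume that
$\mathbb E\,Y(x)Y(0)=\frac1{2\pi}\int_\R e^{ix\xi}f(\xi)\,d\xi$, where
\begin{equation}\label{A}
f \text{ is continuous and positive},\qquad f(\xi)=c\,|\xi|^{-m}\big(1+O(|\xi|^{-1-\tau})\big),\quad \xi\to\infty,
\end{equation}
for some $c>0$, $m>1$, $\tau\in(0,1)$. The order $m$ need not be related to $H$. We allow a power weight in the norm:
\begin{equation*}
\|X\|_\beta^2=\int_0^1t^\beta X^2(t)\,dt=\int_0^\infty e^{-\kappa x}Y^2(x)\,dx,\qquad \kappa:=2H+1+\beta>0.
\end{equation*}
Then $\lambda_n$ are the eigenvalues of the problem
\begin{equation}\label{problem}
(f(D)y)(x)=\lambda e^{\kappa x}y(x),\quad x>0;\qquad y(x)=0,\quad x<0,
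\end{equation}
where $D=-i\,d/dx$. Put $h(\xi)=\log(|\xi|^mf(\xi)/c)$ and
\begin{equation*}
\mathfrak s=\frac1{2\pi}\int_\R h(\xi)\,d\xi,\qquad \gamma=\frac{m^2}8+\frac{m\mathfrak s}{\kappa},\qquad
\ell(s)=\frac m{2s}+\frac1{2\pi}\int_\R h(\xi)\cos(s\xi)\,d\xi .
\end{equation*}
Thus $\mathfrak s$ is the regularized Szeg\H o integral of $f$, and $\ell$ is the inverse Fourier transform of $\log f$ on $s>0$. Our first result is
\begin{equation}\label{eigen}
\lambda_n=c\,\Big(\frac{\pi\kappa}m\Big(n-\frac12-\frac\gamma m+o(1)\Big)\Big)^{-m},\qquad n\to\infty.
\end{equation}
The second one concerns the determinant $\Delta(z)=\prod_n(1+z\lambda_n)$. With $\mu=(cz)^{1/m}$,
\begin{equation}\label{det}
\log\Delta(z)-\frac{m\mu}{\kappa\sin(\pi/m)}-\gamma\log\mu\ \longrightarrow\ E,\qquad z\to+\infty,
\end{equation}
where ($\mathbf C$ is the Euler constant)
\begin{equation}\label{E}
\aligned
E&=\Upsilon(m)+\lim_{\eta\to0+}\Big(\int_\eta^\infty\frac{s\,\ell^2(s)}{1-e^{-\kappa s}}\,ds-\frac{m^2}{4\kappa\eta}+\gamma(\log\eta+\mathbf C)\Big),\\
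\Upsilon(m)&=\int_0^\infty\Big(\frac{\tanh(mt/2)}{4\sinh^2t}-\frac m{8t}\Big)\frac{dt}t .
\endaligned
\end{equation}
Formula (\ref{det}) holds even if $\int_1^\infty s\ell^2(s)\,ds=\infty$, in which case $E=+\infty$. So it is a counterpart of the strong Szeg\H o theorem \cite{Kac} in its sharp form \cite{GI}. It gives the exact small ball asymptotics directly, with no need for a remainder estimate in (\ref{eigen}).

Several ideas in the proof have known prototypes. Gluing two half-line solutions and fixing the numbering by a trace estimate is the scheme of \cite{Kw}. Difference equations for Mellin transforms of eigenfunctions appear in \cite{KK}. Lemma \ref{loop} is a loop equation in the spirit of \cite{Jo}, and control of determinants by Hilbert--Schmidt norms of commutators is standard for determinantal processes, cf.\ \cite{BD}. Determinants with the Cauchy kernel of Section \ref{rough} occur in matrix models \cite{KKN}, and a discrete analogue of the factor $(1-e^{-\kappa s})^{-1}$ occurs in \cite{Bo}.
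\medskip

Section \ref{Sec2} contains the proofs of (\ref{det}) and (\ref{eigen}). In Section \ref{Sec3} we drop exact self-similarity and show that the second term depends only on the limit process at the origin. Examples are collected in Section \ref{Sec4}, and the small ball probabilities are treated in Section \ref{Sec5}.

\section{Analysis of the problem (\ref{problem}) with a general spectral density}\label{Sec2}

\subsection{Normalization and factorization}

The change of $f(\xi)$ to $\kappa^mc^{-1}f(\kappa\xi)$ and of $\kappa$ to $1$ multiplies all $\lambda_n$ by $\kappa^m/c$, preserves $\gamma$ and adds $\gamma\log\kappa$ to $E$. So in this section $c=\kappa=1$ and $z=\mu^m$.

We write $\widehat y(\xi)=\int e^{-ix\xi}y\,dx$, denote the inverse transform of $a$ by $\check a$, and put $\jx=(1+|\xi|^2)^{1/2}$. The operators $P_\pm$ multiply by the indicators of $\R_\pm$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\R)$. Constants $C$ do not depend on large $z$. Let
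\begin{equation*}
\mathfrak f[y]=(f(D)y,y),\qquad \mathfrak e[y]=\int_0^\infty e^{\kappa x}|y|^2dx,\qquad \mathfrak a_z=\mathfrak e+z\mathfrak f ,
\end{equation*}
and let ${\cal Y}$ be the space of functions vanishing on $\R_-$ with $\mathfrak e[y]<\infty$. The $\lambda_n$ are the successive maxima of $\mathfrak f/\mathfrak e$ on ${\cal Y}$; they are monotone in $f$.

Write $f=f_0e^g$, where $f_0=(\xi^2+9)^{-m/2}$. Then $g$ is even, continuous and $O(\jx^{-1-\tau})$, and
\begin{equation}\label{ell-g}
\ell(s)=\frac m{2s}\,e^{-3s}+\check g(s).
\end{equation}
We call $f$ {\it regular} if $g$ is holomorphic on the strip $|\Im\xi|\le2$ and satisfies there $|g^{(j)}|\le C_j\jx^{-1-\tau-j}$ for all $j\ge0$ and some $\tau>0$.

Let $f$ be regular and $z$ large. The equation $zf(\nu)=1$ has a unique positive root, and $\nu=\mu+o(1)$. We will factorize two positive functions,
\begin{equation}\label{b}
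b=1+zf\qquad\text{and}\qquad b=(1-zf)\,\frac{\xi^2+\nu^2}{\xi^2-\nu^2}.
\end{equation}
For either of them let $\ell_b$ be the inverse transform of $\log b$, and put
\begin{equation*}
b_\pm(\xi)=\exp\int_0^\infty\ell_b(s)e^{\mp is\xi}ds,\qquad\sigma=1/b_+ .
\end{equation*}
Then $b=b_+b_-$, and $b_-=\overline{b_+}$ on $\R$.

\begin{Lemma}\label{fact}
The operators $b_\pm(D)$ and their inverses are bounded in $e^{-\theta x}L_2$ for $|\theta|\le\frac32$ and preserve supports in $\overline{\R}_\pm$, respectively. For $|\Im\xi|\le\frac32$ we have, uniformly in $z$,
\begin{equation}\label{symb}
|b_+|\asymp(1+\mu/\jx)^{m/2},\qquad|(\log b_+)^{(j)}|\le C_j\jx^{-j},\quad j\ge1.
\end{equation}
The kernel $k=\check\sigma$ satisfies
\begin{equation}\label{kern}
|k^{(j)}(x)|\le C_j\,x^{-1-j}(1+\mu x)^{-1/2}e^{-3x/2},\qquad x>0,\quad j\ge0.
\end{equation}
\end{Lemma}

\noindent{\it Proof.} The function $\Lambda=\log b$ is even and holomorphic for $|\Im\xi|\le2$, is integrable on horizontal lines, and $|\Lambda^{(j)}|\le C_j\jx^{-j}$ for $j\ge1$. Indeed, $b/(zf)$ is close to $1$ for $|\xi|\ll\mu$, and $b$ is close to $1$ for $|\xi|\gg\mu$. In between, $zf(\nu t)$ tends to $t^{-m}$ with all derivatives ($\Re t>0$). Hence $\ell_b=O(e^{-2|s|})$ for fixed $z$, which gives the first assertion. Further,
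\begin{equation*}
(\log b_+)'(\xi)=\frac1{2\pi i}\int_{\Im\eta=2}\frac{\Lambda'(\eta)}{\xi-\eta}\,d\eta .
\end{equation*}
Split $\Lambda'$ by a smooth even dyadic partition into pieces with $\langle\eta\rangle\asymp\Xi$. Since $\Lambda'$ is odd, each piece has integral $O(\Xi^{-1})$. So its contribution is $O(\Xi^{-1}\jx^{-1}+\Xi\jx^{-2})$ if $\Xi\ll\jx$, and $O(\Xi^{-1})$ otherwise. Each differentiation gains a factor $\max(\Xi,\jx)^{-1}$. Summation gives the second relation in (\ref{symb}). The first one is evident on $\R$ and extends to the strip by the second.

In particular, $|\sigma^{(j)}|\le C_j\jx^{-j}\min(1,\jx/\mu)^{1/2}$. A dyadic decomposition on the line $\Im\xi=\frac32$ bounds $e^{3x/2}|k^{(j)}(x)|$ by $C\sum_\Xi\Xi^{1+j}\min(1,\Xi/\mu)^{1/2}(1+\Xi x)^{-j-2}$, and (\ref{kern}) follows.\qed

\subsection{The determinant for regular densities}

Here $f$ is regular and $b=1+zf$. Let $y_n$ be an $\mathfrak a_z$-orthonormal basis of real eigenfunctions, and put
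\begin{equation*}
\rho_z(\xi)=zf(\xi)\sum_n|\widehat y_n(\xi)|^2 .
\end{equation*}
If $f$ depends on a parameter $t$, the formula for the derivative of a determinant reads
\begin{equation}\label{var}
\partial_t\log\Delta(z)=\frac1{2\pi}\int_\R\rho_z\,\partial_t\log f\,d\xi .
\end{equation}
Let $\omega=\Im(\sigma'/\sigma)$ on $\R$, so that $\check\omega(s)=|s|\ell_b(s)/2$ and $|\omega|\le C\jx^{-1}$. Define $R_z$ by
\begin{equation}\label{rho}
\rho_z=\log b+(1-1/b)\,\omega+R_z .
\end{equation}

\begin{Lemma}\label{christ}
We have $|R_z(\xi)|\le C\jx^{-3/2}$.
\end{Lemma}

\noindent{\it Proof.} The substitution $V=b_+(D)y$ maps ${\cal Y}$ onto itself, and
\begin{equation*}
\mathfrak a_z[y]=\|V\|^2+\|AV\|^2,\qquad AV:=(e^x-1)^{1/2}\sigma(D)V .
\end{equation*}
Fix $\xi\in\R$ and put $B=b(\xi)$. The sum $\sum|\widehat y_n(\xi)|^2$ is the squared norm of the functional $y\mapsto\widehat y(\xi)$. Therefore
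\begin{equation}\label{max}
\rho_z(\xi)=\frac{B-1}B\,\max_{V\in{\cal Y}}\big(2\Re\widehat V(\xi)-\|V\|^2-\|AV\|^2\big).
\end{equation}
Take a smooth $\chi$ equal to $1$ for $x\ge0$ and to $0$ for $x\le-1$, and set
\begin{equation*}
p(x)=\frac{B\chi(x)}{B-1+e^x},\qquad V_0=P_+e^{i\xi x}p,\qquad W=(e^x-1)^{1/2}\sigma(\xi)V_0 .
\end{equation*}
The functions $p'$ and $B^{-1/2}e^{x/2}p$ are bounded in every Sobolev space $W_2^N(\R)$, uniformly in $B\ge1$. By (\ref{symb}),
\begin{equation}\label{peetre}
|\sigma^{(j)}(\xi+\eta)/\sigma(\xi)|\le C_j\jx^{-j}\langle\eta\rangle^{j+m/2},\qquad|\Im\eta|\le\tfrac12 .
\end{equation}
The Taylor formula and the Plancherel theorem on $\Im\eta=\frac12$ give, for $x>0$,
\begin{equation*}
\sigma(D)V_0=e^{i\xi x}\big(\sigma(\xi)p-i\sigma'(\xi)p'+p_2\big)-w,\qquad\|e^{x/2}p_2\|\le C\jx^{-2},
\end{equation*}
where $w(x)=\int_{-1}^0k(x-t)e^{i\xi t}p(t)\,dt$. By (\ref{kern}), directly and after an integration by parts,
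\begin{equation*}
|w|\le C(1+|\log x|)e^{-3x/2};\qquad|w^{(j)}|\le C\jx^{-1}x^{-1-j}e^{-3x/2},\quad j=0,1 .
\end{equation*}
Hence both $\int_0^\infty(e^x-1)|w|^2dx$ and $\int_0^\infty(e^x-1)pe^{-i\xi x}w\,dx$ are $O(\jx^{-3/2})$: split them at $x=\jx^{-1}$, and in the second one integrate by parts over $x>\jx^{-1}$. Thus $\|AV_0-W\|^2\le C\jx^{-3/2}$, and
\begin{equation*}
\|AV_0\|^2=\frac1B\int_0^\infty(e^x-1)\big(p^2+\omega(\xi)(p^2)'\big)dx+O(\jx^{-3/2}).
\end{equation*}
On $\R_+$ we have $(e^x-1)p/B=1-p$, and $\int_0^\infty e^xp^2dx=B$. So the value of the functional in (\ref{max}) at $V_0$ is, up to $O(\jx^{-3/2})$,
\begin{equation*}
\int_0^\infty p\,dx+\omega(\xi)=\frac{B\log B}{B-1}+\omega(\xi).
\end{equation*}
Finally, for $U\in{\cal Y}$ the same identity for $p$ gives
\begin{equation*}
\widehat U(\xi)-(U,V_0)-(AU,AV_0)=\Big(\frac{\sigma(D)U}{\sigma(\xi)}-U,\ e^{i\xi x}p\Big)+(AU,W-AV_0).
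\end{equation*}
By (\ref{peetre}) and the bound for $p'$, the first term on the right is $O(\jx^{-1}\|U\|)$. Therefore the maximum exceeds the value at $V_0$ by $O(\jx^{-3/2})$.\qed

The limit of $R_z$ is determined by self-similarity. Put $q(s)=\frac s{1-e^{-s}}-1-\frac s2$.

\begin{Lemma}\label{loop}
As $z\to\infty$, $\check R_z\to q\ell$ in the sense of distributions on $(0,\infty)$.
\end{Lemma}

\noindent{\it Proof.} For $s>0$ and either sign, $\check\rho_z(s)=\sum(zf(D)y_n,y_n(\cdot\pm s))$. By (\ref{problem}),
\begin{equation*}
(P_+f(D)y_n,y_n(\cdot+s))=\lambda_n\int e^xy_n(x)y_n(x+s)\,dx=e^{-s}(f(D)y_n,y_n(\cdot-s)).
\end{equation*}
Also $P_-zf(D)y_n=P_-b_-(D)V_n$, where $V_n=b_+(D)y_n$. Hence
\begin{equation*}
(1-e^{-s})\check\rho_z(s)=\sum_n(P_-b_-(D)V_n,y_n(\cdot+s)).
\end{equation*}
Take a real $\varphi\in C_0^\infty(0,\infty)$ and put $T_1=P_+(\widehat\varphi/b_-)(D)P_-$, $T_2=P_-b_-(D)P_+$. In $L_2(\R_+)$ we have $\sum(\cdot,V_n)V_n=(I+A^*A)^{-1}=:Q$. Thus
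\begin{equation*}
\int_0^\infty\varphi(s)(1-e^{-s})\check\rho_z(s)\,ds=\sum_n(T_1T_2V_n,V_n)=\Tr(T_1T_2Q).
\end{equation*}
Let $k_1$ and $k_2$ be the inverse transforms of $\widehat\varphi/b_-$ and $b_+-1$. The function $k_1$ vanishes to the right of $\operatorname{supp}\varphi$, and $|k_1|+|k_1'|\le Cz^{-1/2}$ by (\ref{symb}). Since $\|AU\|\le C\mu^{-1/4}\|e^{x/2}U\|_{W_2^{1/4}}$, we get $\|AT_1\|_{HS}\le C\mu^{-1/4}z^{-1/2}$. Next,
\begin{equation*}
\|T_2\|_{HS}^2=\int_0^\infty sk_2^2(s)\,ds\le C\|b_+-1\|\,\|b_+'\|\le Cz .
\end{equation*}
Here we used (\ref{symb}) and, on $|\xi|\ge\mu$, the bounds $|b_+-1|\le C|\log b_+|$ and $\|\log b_+\|^2\le\|\log b\|^2\le C\mu$. As $(I-Q)^2\le A^*A$, it follows that $\Tr(T_1T_2(I-Q))\to0$. By the Parseval identity,
\begin{equation*}
\Tr(T_1T_2)=\int_0^\infty sk_1k_2\,ds=\frac1{2\pi}\int_\R\widehat\varphi\;\overline{ib_+'/b_+}\,d\xi=\int_0^\infty\varphi\,s\ell_b\,ds .
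\end{equation*}
It remains to use (\ref{rho}). Indeed, $\omega/b\to0$ boundedly, and $\ell_b\to\ell$ on $(0,\infty)$ as distributions because $\log(b/z)\to\log f$ with the majorant $C\log(2+|\xi|)$.\qed

We introduce the functional
\begin{equation}\label{Psi}
\Psi(z)=\frac1{2\pi}\int_\R\int_0^{zf(\xi)}\frac{\log(1+u)}u\,du\,d\xi+\frac12\int_0^\infty s\ell_b^2\,ds+\int_0^\infty q\ell^2\,ds .
\end{equation}
Join two regular densities, possibly of different orders $m$, by a path along which $L=\log f$ is affine in $t\in[0,1]$. All the above bounds are uniform in $t$. Denoting $\partial_t$ by a dot, we obtain from (\ref{var}) and (\ref{rho})
\begin{equation}\label{path}
\partial_t(\log\Delta-\Psi)=\frac1{2\pi}\int_\R\dot LR_z\,d\xi-2\int_0^\infty q\ell\dot\ell\,ds .
\end{equation}
By (\ref{ell-g}), $|\ell|+|\dot\ell|\le Ce^{-s}/s$, and $\dot L(\xi)=\dot L(0)+2\int_0^\infty(\cos s\xi-1)\dot\ell\,ds$. So the first term on the right in (\ref{path}) equals
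\begin{equation*}
\dot L(0)\check R_z(0)+2\int_0^\infty\dot\ell(s)\big(\check R_z(s)-\check R_z(0)\big)ds .
\end{equation*}
By Lemma \ref{christ} the functions $\check R_z$ are uniformly bounded and uniformly H\"older continuous. By Lemma \ref{loop} they converge pointwise to $q\ell$, and $\check R_z(0)\to0$. Thus (\ref{path}) tends to zero boundedly. We conclude that there is a function $\Theta$, {\it the same for all regular densities}, such that
\begin{equation}\label{Theta}
\log\Delta(z)=\Psi(z)+\Theta(z)+o(1).
\end{equation}

Let us expand $\Psi$. For $|\xi|^{-m}$ in place of $f=|\xi|^{-m}e^h$, the first term in (\ref{Psi}) would be $m\mu/\sin(\pi/m)$. By dominated convergence the difference is
\begin{equation*}
\aligned
&\frac1{2\pi}\int_\R h\int_0^1\log(1+z|\xi|^{-m}e^{th})\,dt\,d\xi\\
&\qquad=m\mathfrak s\log\mu+\frac1{2\pi}\int_\R\Big(\frac{h^2}2-mh\log|\xi|\Big)d\xi+o(1).
\endaligned
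\end{equation*}
Since $\int_\eta^\infty s^{-1}\cos(s\xi)\,ds=-\mathbf C-\log|\eta\xi|+o(1)$, the constant term here equals
\begin{equation*}
\lim_{\eta\to0+}\Big(\int_\eta^\infty\ell^2ds-\frac{m^2}{4\eta}+m\mathfrak s(\log\eta+\mathbf C)\Big).
\end{equation*}

For the second term, denote by $\zeta_m(s)/s$ the inverse transform of $\log(1+|\xi|^{-m})$. Then $\zeta_m=O(s)$ at zero and $\zeta_m=\frac m2+O(1/s)$ at $+\infty$. The function $\log b-\log(1+z|\xi|^{-m})-h$ and its derivative are $O(\jx^{-1}\min(1,\jx/\mu))$, so its $W_2^1$-norm is $O(\mu^{-1/2})$. Hence, up to $o(1)$, we may replace $\ell_b$ by $\zeta_m(\mu s)/s+\check h(s)$, and
\begin{equation*}
\frac12\int_0^\infty s\ell_b^2\,ds=\frac12\int_0^\mu\zeta_m^2\,\frac{ds}s+\lim_{\eta\to0+}\Big(\frac12\int_\eta^\infty s\ell^2ds+\frac{m^2}8\log\eta\Big)+o(1).
\end{equation*}
We have $\zeta_2=1-e^{-s}$, so $\int_0^\mu\zeta_2^2\,ds/s=\log\mu+\mathbf C-\log2+o(1)$. Further,
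\begin{equation*}
\int_0^\infty s^{-1-\alpha}\zeta_m(s)\,ds=\frac{\Gamma(1-\alpha)\sin(\pi\alpha/2)}{\alpha\sin(\pi\alpha/m)},\qquad0<\Re\alpha<1 .
\end{equation*}
Apply the Mellin--Parseval formula to the pair $\zeta_m\pm\frac m2\zeta_2$ and move the contour to $\alpha=imt/\pi$:
\begin{equation*}
\frac12\int_0^\infty\Big(\zeta_m^2-\frac{m^2}4\zeta_2^2\Big)\frac{ds}s=\int_0^\infty\Big(\frac{\tanh(mt/2)}{4\sinh^2t}-\frac{m^2}{8\sinh mt}\Big)\frac{dt}t .
\end{equation*}
The right-hand side is $\Upsilon(m)+\frac{m^2}8\log2$, because
\begin{equation}\label{log2}
\int_0^\infty\Big(\frac1{\sinh t}-\frac1t\Big)\frac{dt}t=-\log2 .
\end{equation}
Adding the three terms of (\ref{Psi}), we arrive at
\begin{equation}\label{Psi-as}
\Psi(z)=\frac{m\mu}{\sin(\pi/m)}+\gamma\log\mu+E+o(1).
\end{equation}

\subsection{The determinant in the general case}\label{rough}

Now $f=f_0e^g$ satisfies only (\ref{A}), and $\rho_z$ corresponds to the regular density $f_0$. In $L_2(\R,\frac{d\xi}{2\pi})$ consider the trace class operator $M\ge0$ with the kernel
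\begin{equation*}
M(\xi,\xi')=\frac{z\sqrt{f_0(\xi)f_0(\xi')}}{1+i(\xi-\xi')} .
\end{equation*}
It is the Fourier image of $z\sqrt{f_0}(D)e^{-x}P_+\sqrt{f_0}(D)$. The operator ${\cal N}=M(I+M)^{-1}$ has a continuous kernel with diagonal $\rho_z$.

Define the isometry ${\cal U}v=({\cal N}^{1/2}v,(I-{\cal N})^{1/2}v)$ into $L_2\oplus L_2$, and let $G=g\oplus0$. Then $\Delta(z)=\det(I+e^gM)=\det(I+M)\det({\cal U}^*e^G{\cal U})$. Denoting the left-hand side of (\ref{det}) by $E_z(g)$, we get
\begin{equation}\label{split}
E_z(g)=E_z(0)+\frac1{2\pi}\int_\R g\,(\rho_z-\log z)\,d\xi+\Phi_z(g),
\end{equation}
where $\Phi_z(g)=\log\det({\cal U}^*e^G{\cal U})-\Tr({\cal U}^*G\,{\cal U})$. Lemma \ref{christ} shows that $|\rho_z-\log z|\le C\log(2+|\xi|)$. We control $\Phi_z$ by
\begin{equation*}
{\cal V}_z(g):=\|(I-{\cal U}{\cal U}^*)G\,{\cal U}\|_{HS}^2=\Tr\big(g^2({\cal N}-{\cal N}^2)\big)+\tfrac12\|[{\cal N},g]\|_{HS}^2 .
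\end{equation*}

Since $M(I+M)^{-2}\le2\big(2M(I+2M)^{-1}-{\cal N}\big)$, the diagonal of ${\cal N}-{\cal N}^2$ does not exceed $2(\rho_{2z}-\rho_z)$, which is bounded by Lemma \ref{christ}. Next, $i[\xi,M]=z(\cdot,\sqrt{f_0})\sqrt{f_0}-M$. Multiplying by $(I+M)^{-1}$ on both sides, we obtain
\begin{equation*}
i(\xi-\xi'){\cal N}(\xi,\xi')=v(\xi)\overline{v(\xi')}-({\cal N}-{\cal N}^2)(\xi,\xi'),\qquad v=(I+M)^{-1}\sqrt{zf_0}.
\end{equation*}
The two kernels on the right are nonnegative definite and coincide on the diagonal, so both are bounded. Therefore $|{\cal N}(\xi,\xi')|\le C/|\xi-\xi'|$, and
\begin{equation*}
{\cal V}_z(g)\le C\|g\|^2_{W_2^{1/2}} .
\end{equation*}
The derivative of $\Phi_z$ in the direction $g_1$ is
\begin{equation*}
\Tr\big(({\cal U}^*e^G{\cal U})^{-1}{\cal U}^*e^G(I-{\cal U}{\cal U}^*)G_1{\cal U}\big),
\end{equation*}
and its modulus is at most $e^{\sup|g|}\,{\cal V}_z(e^g-1)^{1/2}\,{\cal V}_z(g_1)^{1/2}$. So, on sets bounded in $L_\infty\cap W_2^{1/2}$, the functionals $E_z$ are uniformly Lipschitz for the norm
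\begin{equation*}
\|g\|_{W_2^{1/2}}+\int_\R|g|\log(2+|\xi|)\,d\xi .
\end{equation*}
By (\ref{ell-g}), $E$ is continuous in this norm, and $E<\infty$ if and only if $g\in W_2^{1/2}$.

If $g\in W_2^{1/2}$, a smooth cutoff followed by a Gaussian mollification approximates $g$ in this norm, boundedly, and produces regular densities. Thus (\ref{Theta}) and (\ref{Psi-as}) give $E_z(g)-\Theta(z)\to E$. We apply this to the Wiener process. For it $f=(\xi^2+\frac1{16})^{-1}$, $\ell=e^{-s/4}/s$, $\gamma=0$, and $E=-\log2$ by (\ref{log2}). The Cameron--Martin formula $\Delta(z)=\cosh2\mu$ now shows that $\Theta(z)\to0$.

Let $g\notin W_2^{1/2}$. The function $\Phi_z(tg)$ and its derivative vanish at $t=0$. Its second derivative is $\|(I-{\cal U}_t{\cal U}_t^*)G\,{\cal U}_t\|_{HS}^2$, where ${\cal U}_t=e^{tG/2}{\cal U}({\cal U}^*e^{tG}{\cal U})^{-1/2}$. For $t\in[0,1]$ this is at least ${\cal V}_z(g)/C$, since $e^{tG/2}$ commutes with $G$ and changes distances by bounded factors. As $z\to\infty$, ${\cal N}$ converges strongly to the projection onto the closure of $\sqrt{f_0}\,\widehat{L_2(\R_+)}$. This subspace is $\widehat{L_2(\R_+)}$ multiplied by the unimodular function $(3+i\xi)^{m/2}\sqrt{f_0}$. Hence
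\begin{equation*}
\liminf_{z\to\infty}{\cal V}_z(g)\ge\tfrac12\|[P_+,g(D)]\|_{HS}^2=\infty,
\end{equation*}
and $E_z(g)\to+\infty$ by (\ref{split}). We have proved the following statement.

\begin{Theorem}\label{Tdet}
Under the assumption (\ref{A}), the relation (\ref{det}) holds with $E\in(-\infty,+\infty]$ given by (\ref{E}). The limit is finite if and only if $\int_1^\infty s\ell^2(s)\,ds<\infty$.
\end{Theorem}

\subsection{The eigenvalues}\label{quasi}

Let $f$ be regular again, and let $b$ be the second function in (\ref{b}).
\medskip

{\bf 1. A solution on the whole line.} The equation $e^xy=zf(D)y$ is the difference equation $\widehat y(\xi+i)=zf(\xi)\widehat y(\xi)$. To solve it, put
\begin{equation*}
S(\xi)=\int_0^\xi\log(zf(\eta))\,d\eta,\qquad\phi(\xi)=\frac\pi2\int_\R\frac{S(\eta)\,d\eta}{\cosh^2\pi(\xi-\eta)} .
\end{equation*}
Moving the contour, we continue $\phi$ to $|\Im\xi|<\frac52$. The residue at the double pole gives $\phi(\xi+\frac i2)-\phi(\xi-\frac i2)=iS'(\xi)$. So
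\begin{equation*}
\widehat y_*(\xi):=\exp\big(-i\phi(\xi-\tfrac i2)\big)
\end{equation*}
is a solution. The convolution defining $\phi$ reproduces linear functions, and $S''=f'/f$. By the Taylor formula, for real $\xi$ and $-1\le\theta\le2$,
\begin{equation}\label{WKB}
\widehat y_*(\xi+i\theta)=(zf(\xi))^{\theta-\frac12}e^{-iS(\xi)}\big(1+r_\theta(\xi)\big),\qquad|r_\theta^{(j)}|\le C_j\jx^{-1-j}.
\end{equation}
The inverse transform along $\Im\xi=1$ thus gives a real function $y_*\in e^{-x}L_2\cap e^{-2x}L_2$ with $e^xy_*=zf(D)y_*$ on $\R$.
\medskip

{\bf 2. The boundary layer.} Working in $e^{-x}L_2$, we define
\begin{equation*}
V=b_+(D)y_*,\qquad y=\sigma(D)P_+V\in{\cal Y},\qquad w=y_*-y=\sigma(D)P_-V,
\end{equation*}
and $F(z)=\int_{-\infty}^0e^{\nu x}V\,dx$. The multiplier $(\xi^2-\nu^2)/(\xi^2+\nu^2)$ has the kernel $\delta(x)-\nu e^{-\nu|x|}$. It maps $P_-V$ to a function equal to $-\nu e^{-\nu x}F(z)$ on $\R_+$. Since $b_-(D)$ preserves supports in $\overline\R_-$, the condition $F(z)=0$ implies $(1-zf(D))w=0$ on $\R_+$. Consequently,
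\begin{equation}\label{resid}
F(z)=0\quad\Longrightarrow\quad(e^x-zf(D))\,y=-(e^x-1)\,w\quad\text{on }\R_+ .
\end{equation}

{\bf 3. Oscillatory integrals.} Let $V_1=(3+iD)^{-1}V$, so that $V=V_1'+3V_1$. The quantities $V_1(x)$, $y_*(x)$ and $F(z)$ have the form $\frac1{2\pi}\int_{\Im\xi=1}a\widehat Ve^{ix\xi}d\xi$, with $a=(3+i\xi)^{-1}$, $a=\sigma$, and $a=(\nu+i\xi)^{-1}$, $x=0$, respectively.

Insert $1=\chi+(1-\chi)$, where $\chi=\exp(-(\xi/\mu)^{2N})$ with an integer $N\ge m$, and move the part containing $\chi$ to the line $\Im\xi=-1$. By (\ref{symb}) and (\ref{WKB}) the integral becomes
\begin{equation*}
\sum_\pm e^{\mp x}\int_\R a(\xi\pm i)A_\pm(\xi)e^{i(x\xi-S(\xi))}d\xi,\qquad
|A_\pm^{(j)}|\le\frac{C_j}{\jx^{j}}\min\Big(\frac{\jx}\mu,\frac\mu{\jx}\Big)^{m/2}.
\end{equation*}
We split it into dyadic pieces $\jx\asymp\Xi$. Since $|S''|\asymp|\xi|^{-1}$ at infinity, the van der Corput lemma bounds each piece by $C\Xi^{1/2}$ times the bound for its amplitude. As $m>1$, the sum converges, and
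\begin{equation}\label{V1}
|V_1(x)|\le C\mu^{-1/2}e^{|x|},\qquad x\in\R .
\end{equation}
Integrating by parts in $w(x)=\int_{-\infty}^0k(x-t)V(t)\,dt$ and using (\ref{kern}), we get
\begin{equation}\label{w}
|w(x)|\le C\mu^{-1/2}x^{-1}(1+\mu x)^{-1/2}e^{-3x/2},\qquad x>0 .
\end{equation}

For $0\le x\le2$ the pieces with $\Xi/\mu$ small or large have $|x-S'|\ge1$. One integration by parts shows that together they contribute $O(\sup|a|)$. To the remaining pieces we apply the stationary phase method; the stationary points are the two roots of $zf(\xi)=e^x$. It follows that on $[1,2]$ the function $y_*$ oscillates with frequency of order $\mu$ and amplitude of order $\mu^{1/2}$. In view of (\ref{w}), $\mathfrak e[y]\ge\mu/C$.

For $F$, the factor $e^{i\pi/4}$ coming from the point $\xi=\nu$ cancels the argument of $(\nu+i\nu)^{-1}$. Since $-S''(\nu)\sim m/\nu$ and $b(\nu)\to m$, we obtain
\begin{equation*}
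\sqrt{\pi\mu}\,F(z)=\cos\big(S(\nu)-\arg b_+(\nu)\big)+o(1).
\end{equation*}
Here $S(\nu)=m\mu+\pi\mathfrak s+o(1)$, and
\begin{equation*}
\arg b_+(\nu)=\frac1\pi\int_0^\infty\log\frac{b(\nu t)}{b(\nu)}\,\frac{dt}{t^2-1}\ \longrightarrow\ -\frac m{2\pi}\int_0^\infty\frac{\log t}{t^2-1}\,dt=-\frac{\pi m}8 .
\end{equation*}
Indeed, the limit of $t^{m/2}b(\nu t)/b(\nu)$ is invariant under $t\mapsto1/t$ and contributes nothing. The function $F$ is real and continuous. So for all $n\ge n_0$ it has a zero $z=\mu_n^m$ with
\begin{equation}\label{mun}
\mu_n=\frac\pi m\Big(n-\frac12-\frac\gamma m\Big)+o(1).
\end{equation}

{\bf 4. Location and numbering.} By (\ref{w}), $\|P_+e^{-x/2}(e^x-1)w\|\le C\mu^{-3/4}$. Thus (\ref{resid}) gives, for $z=\mu_n^m$ and all $u\in{\cal Y}$,
\begin{equation}\label{qm}
|\mathfrak e[y,u]-z\mathfrak f[y,u]|\le o(\mu^{-1/2})\,\mathfrak a_z[u]^{1/2},\qquad\mathfrak e[y]\ge\mu/C .
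\end{equation}
Relative to $\mathfrak a_z$, the form $\mathfrak e-z\mathfrak f$ has the eigenvalues $(1-z\lambda_j)/(1+z\lambda_j)$. By (\ref{qm}) one of them is $o(\mu^{-1})$. Hence $\lambda_{j(n)}^{-1/m}=\mu_n+o(1)$ for some $j(n)$, and, increasing $n_0$, we may assume that $j(n)$ is strictly increasing. Comparison of the sum with an integral gives
\begin{equation*}
\sum_{n\ge n_0}\log(1+z\lambda_{j(n)})=\frac{m\mu}{\sin(\pi/m)}+\Big(\frac\gamma m+1-n_0+o(1)\Big)\log z .
\end{equation*}
Every further eigenvalue adds $(1+o(1))\log z$ to $\log\Delta(z)$. By Theorem \ref{Tdet} there are exactly $n_0-1$ of them. So $j(n)=n$ for large $n$, and (\ref{eigen}) holds for regular $f$.
\medskip

{\bf 5. General densities.} Let $f=f_0e^g$ satisfy (\ref{A}), and let $0<\tau'<\tau$, $\eta>0$. The function $\jx^{1+\tau'}g$ is continuous and vanishes at infinity. So a cutoff and a Gaussian mollification give $g_1$ with $|g-g_1|\le\eta(\xi^2+9)^{-(1+\tau')/2}$. The densities
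\begin{equation}\label{fpm}
f_\pm=f_0\exp\big(g_1\pm2\eta(\xi^2+9)^{-(1+\tau')/2}\big)
\end{equation}
are regular and $f_-\le f\le f_+$. Their Szeg\H o integrals differ from $\mathfrak s$ by $O(\eta)$. Monotonicity of the eigenvalues completes the proof of our main theorem.

\begin{Theorem}\label{Teig}
Under the assumption (\ref{A}), the eigenvalues of the problem (\ref{problem}) have the two-term asymptotics (\ref{eigen}).
\end{Theorem}

\begin{Remark}
In this generality $o(1)$ in (\ref{eigen}) cannot be replaced by $O(n^{-\delta})$ with $\delta>0$, since such an estimate would force $E<\infty$. For the special kernels of \cite{CK,Naz} the remainder is $O(n^{-1})$; our argument does not recover this rate.
\end{Remark}

\section{Problems with variable coefficients}\label{Sec3}

Denote by ${\cal H}_s$ the completion of $C_0^\infty(0,\infty)$ in the norm $(\int\jx^{-s}|\widehat y|^2d\xi)^{1/2}$. The form $\mathfrak f$ defines an equivalent norm in ${\cal H}_m$.

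\begin{Theorem}\label{pert}
Let $f$ satisfy (\ref{A}), and let $\mathfrak r$ be a real symmetric form, compact in ${\cal H}_s$ for some $s>m+1$. Suppose that $\widetilde{\mathfrak f}=\mathfrak f+\mathfrak r\ge\mathfrak f/C$. Then the successive maxima of $\widetilde{\mathfrak f}/\mathfrak e$ satisfy (\ref{eigen}).

If the operator ${\cal B}$ representing $\mathfrak r$ in $({\cal H}_m,\mathfrak f)$ is of trace class, then (\ref{det}) holds with $E+\log\det(I+{\cal B})$ in place of $E$.
\end{Theorem}

\noindent{\it Proof.} Again let $c=\kappa=1$. Let $\iota$ be the embedding of $({\cal Y},\mathfrak e)$ into $({\cal H}_m,\mathfrak f)$, and $K=\iota\iota^*$. The ratio of the two Fredholm determinants is $\det(I+{\cal B}zK(I+zK)^{-1})$. Since $zK(I+zK)^{-1}\to I$ strongly, the second assertion follows.

For the first one, choose $\tau'$ in (\ref{fpm}) with $m+1+\tau'\le s$. Up to a form of arbitrarily small norm in ${\cal H}_s$, $\mathfrak r$ is a finite sum $\sum_j\pm|(y,\varphi_j)|^2$ with $\varphi_j\in C_0^\infty(\R)$. The small form is absorbed by passing to $f_\pm$. So we may assume that $f$ is regular and $\mathfrak r$ is such a sum.

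Take $y$ from (\ref{qm}). We have $(y,\varphi_j)=(P_+V,b_-^{-1}(D)\varphi_j)$. The function $b_-^{-1}(D)\varphi_j$ vanishes to the right of $\operatorname{supp}\varphi_j$ and is $O(z^{-1/2})$ together with its derivative. Integration by parts and (\ref{V1}) give $(y,\varphi_j)=O((z\mu)^{-1/2})$. Given $\eta>0$, choose $u_j\in C_0^\infty(0,\infty)$ such that $|\widetilde{\mathfrak f}[u_j,u]-(\varphi_j,u)|\le\eta\,\widetilde{\mathfrak f}[u]^{1/2}$ for all $u$. Then $\widetilde y=y-\sum_j\pm(y,\varphi_j)u_j$ satisfies
\begin{equation*}
|\mathfrak e[\widetilde y,u]-z\widetilde{\mathfrak f}[\widetilde y,u]|\le(C\eta+o(1))\,\mu^{-1/2}\big(\mathfrak e[u]+z\widetilde{\mathfrak f}[u]\big)^{1/2}.
\end{equation*}
As $\eta$ is arbitrary, step 4 of Section \ref{quasi} applies. The determinant asymptotics needed there is provided by the second assertion.\qed

Now let $X$ be a centered Gaussian process on $(0,1]$, not necessarily self-similar, and let $Y(x)=e^{Hx}X(e^{-x})$. Suppose that
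\begin{equation*}
\mathbb E\,Y(x)Y(x')=\frac1{2\pi}\int_\R e^{i(x-x')\xi}a(x,x',\xi)\,d\xi,\qquad x,x'\ge0,
\end{equation*}
where $a$ is real, even in $\xi$ and symmetric in $x,x'$. We say that an amplitude has order $s$ if $|\partial_{x,x'}^\alpha\partial_\xi^ja|\le C_{\alpha j}\jx^{s-j}$ on $\R^3$ for all $\alpha,j$. Our assumptions are:
\begin{enumerate}
\item[(a)] $a$ has order $-m$, and $a(x,x,\xi)-\psi(x)\jx^{-m}$ has order $-m-1-\tau$ for some $\psi>0$;
\item[(b)] $a(x+t,x'+t,\xi)\to f(\xi)$ as $t\to+\infty$, where $f$ satisfies (\ref{A});
\item[(c)] $\mathbb E|\int Yy\,dx|^2\ge\|y\|_{{\cal H}_m}^2/C$ for $y\in C_0^\infty(0,\infty)$.
\end{enumerate}
We call the convergence in (b) {\it rapid} if the constants $C_{\alpha j}$ for $a-f$ on $\{x,x'\ge t\}$, with $s=-m$, decay faster than any power of $t$.

\begin{Theorem}\label{Tvar}
Assume (a)--(c), define $\gamma$ by the limit density $f$, and put $J=\int_0^\infty(\psi(x)e^{-\kappa x})^{1/m}dx$. Then
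\begin{equation*}
\lambda_n=\Big(\frac\pi J\Big(n-\frac12-\frac\gamma m+o(1)\Big)\Big)^{-m}.
\end{equation*}
If the convergence in (b) is rapid, then (\ref{det}) holds with $c$ replaced by $c_*=(\kappa J/m)^m$ and with some finite $E$.
\end{Theorem}

\noindent{\it Proof.} We make the Liouville transformation. Define $\theta$ and $v>0$ by
\begin{equation*}
\int_{\theta(x)}^\infty(\psi(u)e^{-\kappa u})^{1/m}du=Je^{-\kappa x/m},\qquad v^2=\theta'e^{\kappa(x-\theta)} .
\end{equation*}
The change of $Y$ to $v\cdot(Y\circ\theta)$ preserves $\int_0^\infty e^{-\kappa x}Y^2dx$ and the condition (c). Since $\psi\to c$ at $+\infty$, we have $\theta'\to1$ and $v^2\to c_*/c$. Extend $\theta'$ and $v$ to smooth positive functions on $\R$, constant near $-\infty$. The new amplitude is
\begin{equation*}
\widetilde a=\frac{v(x)v(x')}d\,a\Big(\theta(x),\theta(x'),\frac\xi d\Big),\qquad d=\frac{\theta(x)-\theta(x')}{x-x'} .
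\end{equation*}
It satisfies (a) with $\psi\equiv c_*$, and (b) with the limit $\widetilde f=c_*f/c$.

Expand $\widetilde a-\widetilde f$ in powers of $x-x'$ at the midpoint. The linear term vanishes by symmetry, and in the quadratic remainder we integrate by parts twice in $\xi$. Thus the operator $T$ with the amplitude $\widetilde a-\widetilde f$ also has an amplitude of order $-m-1-\tau$, whose translates tend to zero.

Let $\chi_j=\chi(\cdot-j)$ be a smooth partition of unity, and let $m+1<s<m+1+\tau$. The operators $\chi_jT\chi_k:W_2^{-s/2}\to W_2^{s/2}$ are compact. Their norms are $O(\langle j-k\rangle^{-N})$ for any $N$ and tend to zero as $j\to+\infty$ with $j-k$ fixed. So the form of $T$ is compact in ${\cal H}_s$. In the case of rapid convergence these norms are summable over $j,k\ge-1$, by interpolation between the orders $-m$ and $-m-1-\tau$. Since $s-m>1$, they majorize, up to a constant, the trace norms of $\chi_jT\chi_k:W_2^{-m/2}\to W_2^{m/2}$. It remains to apply Theorem \ref{pert}. The constant $E$ for $\widetilde f$ is finite because $g\in W_2^1$ here.\qed

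\section{Gaussian processes covered by the general theorems}\label{Sec4}

We take $\beta=0$. In examples 1--4 the order is $m=\kappa$, so that $\gamma=\mathfrak s+m^2/8$ and
\begin{equation*}
\lambda_n=c\,\big(\pi(n-\tfrac12-\tfrac\gamma m+o(1))\big)^{-m}.
\end{equation*}
The densities are smooth symbols, and $E<\infty$. By the product formula for the Gamma function, a factor $|\Gamma(p+i\xi)/\Gamma(q+i\xi)|^2$ in $f$, with $p,q>0$, contributes
\begin{equation}\label{Gam}
\frac{e^{-ps}-e^{-qs}}{s(1-e^{-s})}\ \text{ to }\ \ell\qquad\text{and}\qquad\frac{(p-\frac12)^2-(q-\frac12)^2}2\ \text{ to }\ \mathfrak s .
\end{equation}
We write $I^\alpha$ for the Riemann--Liouville integral and $c_H=\sin(\pi H)\Gamma(2H+1)$.
\medskip

{\bf 1. Riemann--Liouville process of any order.} For $R^H=I^{H+1/2}\dot W$, $H>0$, we have $f=|\Gamma(\frac12+i\xi)/\Gamma(H+1+i\xi)|^2$. Thus $c=1$, $m=2H+1$, $\gamma=0$, and (\ref{E}) reduces to $E=2\Upsilon(m)$. For $H=\frac32$ this gives $\Delta(z)\sim\frac18e^{\sqrt2\mu}$, in agreement with the classical formula $\Delta=\frac14(2+\cosh\sqrt2\mu+\cos\sqrt2\mu)$ for the integrated Wiener process.
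\medskip

{\bf 2. Fractional integrals of the FBM.} The Lamperti transform of the FBM $W^H$, $0<H<1$, has the covariance $\varrho_H(x)=\cosh Hx-\frac12|2\sinh\frac x2|^{2H}$ and the density
\begin{equation*}
f_H(\xi)=\frac{c_H}{H^2+\xi^2}\,\Big|\frac{\Gamma(1-H+i\xi)}{\Gamma(\frac12+i\xi)}\Big|^2 .
\end{equation*}
By (\ref{Gam}), $\gamma=(H-\frac12)^2$, which recovers the second term found in \cite{CK}. The operator $I^\alpha$ multiplies the density of any $H$-self-similar process by $|\Gamma(H+1+i\xi)/\Gamma(H+1+\alpha+i\xi)|^2$. Hence, whenever $m=2H+1$, {\it fractional integration increases $m$ by $2\alpha$ and changes neither $c$ nor $\gamma$}.
\medskip

{\bf 3. Sub-fractional and odd fractional Brownian motions.} These are $(W^H(t)\pm W^H(-t))/\sqrt2$; see \cite{BGT} for the first one. By analytic continuation of the Beta integral, the Fourier transform of $(2\cosh\frac x2)^{2H}-2\cosh Hx$ is $|\Gamma(-H+i\xi)|^2/\Gamma(-2H)$. This gives
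\begin{equation*}
f=f_H\cdot\Big(1\pm\frac{\cos\pi H}{\cosh\pi\xi}\Big).
\end{equation*}
Since $\int_\R\log(1+\frac{\cos\vartheta}{\cosh u})\,du=\frac{\pi^2}4-\vartheta^2$ for $0<\vartheta<\pi$, we obtain $c=c_H$ and, respectively,
\begin{equation*}
\gamma=\tfrac12(H-\tfrac12)(H-\tfrac32),\qquad\gamma=\tfrac12(H^2-\tfrac14).
\end{equation*}

{\bf 4. Bifractional Brownian motion} \cite{HV}. Its covariance is $2^{-K}((t^{2a}+s^{2a})^K-|t-s|^{2aK})$ with $a,K\in(0,1)$, and $H=aK$. The same Fourier transform gives
\begin{equation*}
f=2^{1-K}f_H\cdot(1+\mathfrak b),\qquad\mathfrak b(\xi)=\frac{|\Gamma(-\frac K2+\frac{i\xi}{2a})|^2}{4a\,\Gamma(-K)f_H(\xi)},
\end{equation*}
where $\mathfrak b$ decays exponentially. To see that $f>0$, expand the Lamperti covariance $(\cosh ax)^K-(\cosh ax-\varrho_a)^K$ in the binomial series. Its terms are positive multiples of $\varrho_a^j(\cosh ax)^{K-j}$, $j\ge1$, and these have positive Fourier transforms. So $c=2^{1-K}c_H$ and
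\begin{equation*}
\gamma=\gamma_{a,K}:=(H-\tfrac12)^2+\frac1{2\pi}\int_\R\log(1+\mathfrak b)\,d\xi .
\end{equation*}

{\bf 5. General weights.} Let $X$ be any of these processes, and consider the norm with a weight $t^\beta\mathfrak w(t)$, where $\mathfrak w\in C^\infty[0,1]$ is positive and $\kappa>0$ is arbitrary. The process $\sqrt{\mathfrak w}X$ has the amplitude $(\mathfrak w(e^{-x})\mathfrak w(e^{-x'}))^{1/2}f(\xi)$, which satisfies (a)--(c) with rapid convergence. By Theorem \ref{Tvar}, $\gamma$ is the same as for the weight $t^\beta$, and $J=\int_0^1(c\,t^\kappa\mathfrak w(t))^{1/m}\,dt/t$.

\section{Application to exact small ball asymptotics}\label{Sec5}

We use the theorem of Sytaya \cite{Sy}, see also \cite{Lif}. For any positive summable sequence $\lambda_n$ and independent standard Gaussian variables $\eta_n$, as $\ep\to0$,
\begin{equation}\label{Syt}
\mathbb P\Big\{\sum\lambda_n\eta_n^2\le\ep^2\Big\}\sim\frac{e^{z\ep^2/2}}{\sqrt{\Delta(z)}}\Big(\pi\sum\Big(\frac{z\lambda_n}{1+z\lambda_n}\Big)^2\Big)^{-1/2},
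\end{equation}
where $z$ is the root of $\Delta'(z)/\Delta(z)=\ep^2$. Put $\varkappa=\kappa\sin(\pi/m)$. By Theorem \ref{Teig},
\begin{equation*}
\frac{z\Delta'(z)}{\Delta(z)}=\frac\mu\varkappa+O(1),\qquad\sum\Big(\frac{z\lambda_n}{1+z\lambda_n}\Big)^2\sim\frac{(m-1)\mu}{m\varkappa}.
\end{equation*}
So the root corresponds to $\mu=\mu_\ep+O(1)$, where
\begin{equation*}
\mu_\ep=\Big(\frac c{\varkappa\,\ep^2}\Big)^{\frac1{m-1}}.
\end{equation*}
The function $\ep^2\mu^m/c-m\mu/\varkappa$ is stationary at $\mu_\ep$, and its second derivative near this point is $O(1/\mu_\ep)$. Thus we may substitute (\ref{det}) into (\ref{Syt}) and replace $\mu$ by $\mu_\ep$.

\begin{Theorem}\label{Tball}
Let $X$ be a self-similar Gaussian process satisfying (\ref{A}). If $\int_1^\infty s\ell^2(s)\,ds<\infty$, then, as $\ep\to0$,
\begin{equation}\label{ball}
\mathbb P\{\|X\|_\beta\le\ep\}\sim\sqrt{\frac{m\varkappa}{\pi(m-1)}}\;e^{-E/2}\;\mu_\ep^{-\frac{1+\gamma}2}\exp\Big(-\frac{(m-1)\mu_\ep}{2\varkappa}\Big),
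\end{equation}
with $E$ given by (\ref{E}). If the integral diverges, then the ratio of the probability to the product of the last two factors tends to zero.
\end{Theorem}

For the processes of Theorem \ref{Tvar} with rapid convergence, the same proof gives (\ref{ball}) with $c_*$ in place of $c$, up to a constant factor. For examples 1--4 the parameters in (\ref{ball}) are as follows; the power of $\ep$ in front of the exponential is $(1+\gamma)/(m-1)$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$X$ & $m=\kappa$ & $c$ & $\gamma$\\
\hline\hline
$R^H$, $H>0$ & $2H+1$ & $1$ & $0$\\
\hline
$I^\alpha W^H$, $\alpha\ge0$ & $2H+2\alpha+1$ & $c_H$ & $(H-\frac12)^2$\\
\hline
sub-fractional & $2H+1$ & $c_H$ & $\frac12(H-\frac12)(H-\frac32)$\\
\hline
odd fractional & $2H+1$ & $c_H$ & $\frac12(H^2-\frac14)$\\
\hline
bifractional & $2aK+1$ & $2^{1-K}c_{aK}$ & $\gamma_{a,K}$\\
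\hline
\end{tabular}
\end{center}

\begin{Remark}
The bridge $X^\circ$, that is, $X$ conditioned on $X(1)=0$, is covered as well. By stationarity, $\mathbb E\exp(-\frac z2\int_t^\infty e^{-\kappa x}Y^2dx)=\Delta(ze^{-\kappa t})^{-1/2}$. Differentiating at $t=0$, we see that $Y(0)$ has the variance $\kappa\Delta'(z)/\Delta(z)$ under the Gaussian law tilted by $\exp(-\frac z2\|X\|_\beta^2)$. Conditioning on $Y(0)=0$ multiplies the Laplace transform by the ratio of the tilted and the original densities of $Y(0)$ at zero. So the determinant of the bridge is exactly $\Delta'(z)/\Delta'(0)$. Its eigenvalues interlace with $\lambda_n$, and under the assumptions of (\ref{ball}) the above argument gives
\begin{equation*}
\mathbb P\{\|X^\circ\|_\beta\le\ep\}\sim\ep^{-1}\big(\mathbb E\|X\|_\beta^2\big)^{1/2}\,\mathbb P\{\|X\|_\beta\le\ep\}.
\end{equation*}
\end{Remark}

\end{document}
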